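\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tP}{\widetilde{\Pi}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{condition}{Condition}

\title[Blanc's pseudo-automorphism]{A short proof that Blanc's pseudo-automorphism is non-regularizable and primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three points of a smooth cubic surface define three birational involutions of $\p^3$, whose composition has positive entropy. Kuznetsova proved, with the help of a computer, that for a very general surface and general points this composition is not conjugate to an automorphism of a projective variety and preserves no fibration over a surface. We give a short proof by hand. It works for every smooth cubic surface and also excludes fibrations over curves.
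\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a birational self-map of a complex algebraic variety $V$. It is called \emph{regularizable} if it is birationally conjugate to an automorphism of a projective variety. It \emph{preserves a fibration} over a variety $S$ if $\pi\circ\varphi=\psi\circ\pi$ for some dominant rational map $\pi\colon V\dashrightarrow S$ and some birational self-map $\psi$ of $S$. If this never happens with $0<\dim S<\dim V$, then $\varphi$ is \emph{primitive}. For $V=\p^3$ the first dynamical degree of $\varphi$ is $\lambda_1(\varphi)=\lim_{n\to\infty}\deg(\varphi^n)^{1/n}$, and \emph{positive entropy} means that $\lambda_1(\varphi)>1$. A birational self-map which is an isomorphism in codimension one is a \emph{pseudo-automorphism}.

Three known obstructions to regularizability are relevant to this paper.
\begin{itemize}
\item A surface map whose degrees grow linearly is not regularizable \cite{DF}. For a map preserving each fiber of a ruling, Cerveau and D\'eserti \cite{CD} detect this growth by the function $\tr^2/\det$.
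\item By Bedford and Kim \cite{BK}, a map is not regularizable if its restriction to an invariant divisor is not. This is applied to pseudo-automorphisms of threefolds in \cite{BK} and \cite{BCK}.
\item Kuznetsova \cite{Kuz23} gives a criterion for pseudo-automorphisms of threefolds. It requires a curve which is negative on the leading eigenclass of $\varphi^*$ and is not contained in the indeterminacy locus of $\varphi^{-m}$ for infinitely many $m>0$.
\end{itemize}

The last criterion was applied to the following example of Blanc \cite{Blanc}. Let $Q\subset\p^3$ be a smooth cubic surface and let $p_1,p_2,p_3\in Q$. A general line through $p_i$ meets $Q$ in two further points, and it has a unique non-trivial involution fixing both of them. These involutions form a birational involution $\sigma_i=\sigma_{p_i}$ of $\p^3$. Put
\[
\varphi=\sigma_3\circ\sigma_2\circ\sigma_1,\qquad \Gamma_i=\{q\in Q\mid p_i\in T_qQ\},
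\]
where $T_qQ\subset\p^3$ is the tangent plane. The curve $\Gamma_i$ is cut out on $Q$ by the polar quadric of $p_i$. We use only the following assumptions, which hold on a dense Zariski open subset of $Q^3$.

\begin{condition}\label{cond}
The points $p_1,p_2,p_3$ have these properties:
\begin{itemize}
\item[(1)] no $p_i$ lies on a line of $Q$, and $p_i\notin\Gamma_j$ for $i\neq j$;
\item[(2)] they span a plane $\Pi$, and the curve $B=Q\cap\Pi$ is smooth;
\item[(3)] there is a point $q\in(\Gamma_1\cap\Gamma_2)\setminus\Pi$ at which the curve $Q\cap T_qQ$ has an ordinary node.
\end{itemize}
\end{condition}

\begin{theorem}\label{thm_reg}
If Condition \textup{\ref{cond}} holds, then $\varphi$ is not regularizable.
\end{theorem}

The reason is that all three involutions preserve the exceptional divisor of the blow-up of $q$ with weights $(1,1,2)$, and act on it through explicit $2\times 2$ matrices. The first two obstructions above then apply. This divisor does not appear on the threefold on which Blanc makes $\varphi$ a pseudo-automorphism.

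\begin{theorem}\label{thm_prim}
If Condition \textup{\ref{cond}} holds, then $\varphi$ preserves no foliation by curves and no pencil of surfaces.
\end{theorem}

Such a foliation or pencil has a $\varphi$-invariant divisor class. Intersecting it with $B$ and with three lines, we find that it is a multiple of the class of $\Pi$, which is easily ruled out. The use of invariant classes and of an invariant surface for this purpose is in the spirit of Bedford, Cantat and Kim \cite{BCK}.

The two theorems give the main result.

\begin{theorem}\label{thm_main}
Let $Q\subset\p^3$ be any smooth complex cubic surface and let $p_1,p_2,p_3$ be general points of $Q$. Then $\varphi=\sigma_{p_3}\circ\sigma_{p_2}\circ\sigma_{p_1}$ has positive entropy, is not regularizable and is primitive. In particular, it preserves no fibration over a surface.
\end{theorem}

Positivity of the entropy is due to Blanc. For very general $Q$, and except for fibrations over curves, the statement is Kuznetsova's theorem \cite[Theorem 1.3]{Kuz23}. Her proof also starts from a point $q\in\Gamma_1\cap\Gamma_2$. It controls the whole backward orbit of the line through $p_1$ and $q$ by a Sage computation with polynomials of degree $27$. The proof below follows no orbit and needs no computer. Like hers, it takes Blanc's construction (Theorem \ref{thm_blanc}) as its starting point, and it uses no result of \cite{Kuz23}.

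Regularizations are projective in \cite{Kuz23} as well, see \cite[Section 4]{Kuz26}. In \cite{Kuz26} the same computation is used to exclude non-projective models. That later extension is not treated here.

Section \ref{sect_prelim} recalls the two obstructions that we use, and Section \ref{sect_blanc} describes Blanc's threefold and its invariant classes. The theorems are proved in Section \ref{sect_proofs}.

\section{Preliminaries}\label{sect_prelim}

Both lemmas of this section are known. We include the short proofs.

\subsection{Invariant divisors}
A birational self-map \emph{preserves} a prime divisor $Z$ if it is defined at the generic point of $Z$ and maps $Z$ birationally to itself.

\begin{lemma}[{\cite[Theorem 1.5, Corollary 1.6]{BK}}]\label{lemma_divisor}
Let $\varphi$ be a regularizable birational self-map of a smooth variety which preserves a prime divisor $Z$. Then $\varphi|_Z$ is regularizable.
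\end{lemma}

\begin{proof}
Let $Y$ be a projective model on which $\varphi$ is an automorphism. The valuation $\mathrm{ord}_Z$ is $\varphi$-invariant. Hence its center on $Y$ is invariant, and $\varphi$ lifts to an automorphism of the blow-up of this center. Repeat this step. By Zariski's lemma \cite[Lemma 2.45]{KM}, after finitely many steps the center is a divisor and the model is regular at its generic point. This divisor is a projective model of $Z$ on which $\varphi|_Z$ is an automorphism.
\end{proof}

\subsection{Maps of ruled surfaces}
Matrices act on the coordinate $w$ below by M\"obius transformations.

\begin{lemma}[{cf. \cite{DF,CD}}]\label{lemma_trace}
Let $M\in\GL_2(\CC(r))$. If the map $\psi(r,w)=(r,M(r)\cdot w)$ is regularizable, then the rational function $(\tr M)^2/\det M$ is constant.
\end{lemma}

\begin{proof}
Let $\psi$ be an automorphism of a projective surface $S$. It lifts to the minimal resolution of the normalization of $S$, and to the successive blow-ups of all base points of the invariant function $r$. So we may assume that $S$ is smooth and $r\colon S\to\p^1$ is a morphism. Some power $\psi^n$ with $n>0$ preserves every component of every fiber. Contracting $(-1)$-curves in the fibers, we turn $\psi^n$ into an automorphism of a $\p^1$-bundle over $\p^1$ which is trivial on the base.

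The function $\tr^2/\det$ is a conjugacy invariant in $\PGL_2(\CC(r))$. For an automorphism of the bundle it is regular on $\p^1$, hence constant. For $M^n$ it equals $\mu^n+\mu^{-n}+2$, where $\mu$ is the ratio of the eigenvalues of $M$. Thus $\mu\in\CC$, and $(\tr M)^2/\det M=\mu+\mu^{-1}+2$ is constant.
\end{proof}

\section{Blanc's pseudo-automorphism}\label{sect_blanc}

In this section we assume Condition \ref{cond}.

\subsection{Construction}
Choose affine coordinates $x,y,z$ on $\A^3=\p^3\setminus\Pi$ with origin $q$, such that $p_1,p_2,p_3$ are the points at infinity of the three axes. The equation $f(x,y,z)$ of $Q$ then has degree at most $2$ in each variable. The involution fixing the roots of $\alpha x^2+\beta x+\gamma$ is $x\mapsto-(\beta x+2\gamma)/(2\alpha x+\beta)$. Hence
\begin{equation}\label{eq_sigma}
\sigma_1=\Big(x-\frac{2f}{f_x},\,y,\,z\Big),\qquad
\sigma_2=\Big(x,\,y-\frac{2f}{f_y},\,z\Big),\qquad
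\sigma_3=\Big(x,\,y,\,z-\frac{2f}{f_z}\Big).
\end{equation}

Since $p_i$ lies on no line of $Q$, the blow-up of $Q$ at $p_i$ is a del Pezzo surface of degree $2$. Projection from $p_i$ makes it a double cover of $\p^2$ branched along a smooth quartic, and the ramification curve is the proper transform of $\Gamma_i$. So this transform is a smooth irreducible curve of genus $3$, and $\Gamma_i$ is a sextic of multiplicity $2$ at $p_i$. Being an irreducible sextic on $Q$, the curve $\Gamma_i$ lies in no plane.

Let $X$ be the smooth projective threefold obtained from $\p^3$ by blowing up $p_1,p_2,p_3$ and then, one after another, the proper transforms of $\Gamma_1,\Gamma_2,\Gamma_3$. The group $\Pic(X)$ has a basis formed by the class $H$ of a plane and the exceptional divisors $E_i$ over $p_i$ and $F_i$ over $\Gamma_i$. Put $\nu_i=2H-2E_i-F_i$.

\begin{theorem}[{\cite[Propositions 2.1, 2.2 and the proof of Proposition 2.3]{Blanc}}]\label{thm_blanc}
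Each $\sigma_i$ induces a pseudo-automorphism of $X$. Its action on $\Pic(X)$ fixes $E_j$ and $F_j$ for $j\neq i$, and
\[
\sigma_i^*H=H+\nu_i,\qquad \sigma_i^*E_i=E_i+\nu_i,\qquad \sigma_i^*F_i=F_i+2\nu_i.
\]
\end{theorem}

Let $\tQ$, $\tP$ and $\tB$ be the proper transforms of $Q$, $\Pi$ and $B$ in $X$, so that
\[
\tQ\sim 3H-\sum E_i-\sum F_i,\qquad \tP\sim H-\sum E_i.
\]
The curves that we blew up are Cartier divisors on the proper transform of $Q$. Hence $\tQ$ is the blow-up of $Q$ at the three points. On this surface $F_i$ restricts to the proper transform of $\Gamma_i$, of class $2H-2E_i$, and the elliptic curve $\tB$ has class $H-\sum E_i$. Therefore
\begin{equation}\label{eq_B}
H\cdot\tB=3,\qquad E_i\cdot\tB=1,\qquad F_i\cdot\tB=4,\qquad \tQ\cdot\tB=-6,\qquad (\tB^2)_{\tQ}=0.
\end{equation}

\subsection{Action of \texorpdfstring{$\varphi^*$}{the pullback}}
By Theorem \ref{thm_blanc} we have $\sigma_i^*\nu_i=-\nu_i$ and $\sigma_i^*\nu_j=\nu_j+2\nu_i$ for $j\ne i$. So $\varphi^*=\sigma_1^*\sigma_2^*\sigma_3^*$ acts on the span of the independent classes $\nu_1,\nu_2,\nu_3$ by the matrix
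\[
\begin{pmatrix}15&10&-6\\6&3&-2\\2&2&-1\end{pmatrix},
\]
whose characteristic polynomial is $(t+1)(t^2-18t+1)$. It acts trivially on the quotient of $\Pic(X)$ by this span. Since $(\varphi^n)^*=(\varphi^*)^n$ for a pseudo-automorphism, we get, as in \cite[Section 2]{Blanc},
\begin{equation}\label{eq_lambda}
\lambda_1(\varphi)=9+4\sqrt5 .
\end{equation}

Denote by $\ell_i\subset X$ the proper transform of a general line through $p_i$.

\begin{lemma}\label{lemma_class}
Let $D\in\Pic(X)$ satisfy $\varphi^*D=D$. If $D\cdot\tB\geqslant0$ and $D\cdot\ell_i\geqslant0$ for $i=1,2,3$, then $D$ is an integer multiple of $\tP$.
\end{lemma}

\begin{proof}
Write $D=dH-\sum m_iE_i-\sum n_iF_i$. Then $\sigma_i^*D=D+(d-m_i-2n_i)\nu_i$. When we apply $\sigma_3^*,\sigma_2^*,\sigma_1^*$ in turn, we add multiples of $\nu_3,\nu_2,\nu_1$ whose sum is $\varphi^*D-D=0$. So each of these multiples is zero, and each $\sigma_i^*$ fixes $D$. Using \eqref{eq_B} we get
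\[
D\cdot\ell_i=d-m_i=2n_i,\qquad D\cdot\tB=\sum_{i=1}^3(d-m_i-4n_i)=-2(n_1+n_2+n_3).
\]
These four numbers are non-negative and their sum is zero. Hence $n_i=0$ and $m_i=d$ for all $i$.
\end{proof}

\section{Proofs of Theorems \ref{thm_reg}, \ref{thm_prim} and \ref{thm_main}}\label{sect_proofs}

\subsection{Composition of three involutions near \texorpdfstring{$q$}{q}}
The plane $T_qQ$ contains $p_1$ and $p_2$, so it is $\{z=0\}$. Give $x,y,z$ the weights $1,1,2$. After multiplying $f$ by a constant we have
\[
f=g+(\text{terms of weight}\geqslant3),\qquad g=z+\tfrac12(ax^2+2bxy+cy^2).
\]
Here $b^2-ac\neq0$ by Condition \ref{cond}(3). Thus $u=g_x=ax+by$, $v=g_y=bx+cy$ and $g$ are coordinates on $\A^3$. Put
\[
r=\frac{uv}{2g},\qquad w=\frac uv,\qquad\text{so that}\qquad u=wv,\qquad g=\frac{wv^2}{2r}.
\]
The functions $(r,w,v)$ define a birational map from $\p^3$ to another affine space. Let $Z$ be the plane $\{v=0\}$ in that space, with coordinates $(r,w)$.

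\begin{lemma}\label{lemma_action}
The three involutions preserve $Z$, and they act on it by
\[
\sigma_1(r,w)=(b-r,\,A_1(r)\cdot w),\qquad \sigma_2(r,w)=(b-r,\,A_2(r)\cdot w),\qquad \sigma_3(r,w)=(-r,\,w),
\]
where
\[
A_1(r)=\begin{pmatrix}r&-a\\0&r-b\end{pmatrix},\qquad A_2(r)=\begin{pmatrix}r-b&0\\-c&r\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Write $O(v^k)$ for a rational function of order at least $k$ along $Z$. Then $x,y=O(v)$ and $z=O(v^2)$, so
\[
f=g+O(v^3),\qquad f_x=u+O(v^2),\qquad f_y=v+O(v^2),\qquad f_z=1+O(v).
\]
A prime denotes the pullback by the involution under consideration. By \eqref{eq_sigma} the map $\sigma_1$ fixes $y$ and $z$, and adds to $x$ the function $\xi=-2f/f_x=-v/r+O(v^2)$. Therefore
\begin{gather*}
u'=u+a\xi=\frac{ru-av}{r}+O(v^2),\qquad v'=v+b\xi=\frac{(r-b)v}{r}+O(v^2),\\
g'=g+u\xi+\frac a2\xi^2=\frac{uv}{2r}-\frac{uv}{r}+\frac{av^2}{2r^2}+O(v^3)=-\frac{u'v}{2r}+O(v^3).
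\end{gather*}
Both $u'$ and $v'$ have order exactly $1$ along $Z$, and
\[
w'=\frac{rw-a}{r-b}+O(v),\qquad r'=\frac{u'v'}{2g'}=-r\,\frac{v'}{v}+O(v)=b-r+O(v).
\]
This proves the statement for $\sigma_1$. For $\sigma_2$ the same computation applies with $(x,u,a)$ and $(y,v,c)$ exchanged. Finally, $\sigma_3$ fixes $u$ and $v$, and $g'=g-2f/f_z=-g+O(v^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm_reg}}]
By Lemma \ref{lemma_action} the map $\varphi$ preserves $Z$ and acts on it by $(r,w)\mapsto(-r,N(r)\cdot w)$, where
\[
N(r)=-A_2(b-r)A_1(r)=\begin{pmatrix}r^2&-ar\\cr&(r-b)^2-ac\end{pmatrix}.
\]
Hence $\varphi^2|_Z$ is the map $(r,w)\mapsto(r,M(r)\cdot w)$ with $M(r)=N(-r)N(r)$. The entries of $M$ are polynomials, and
\[
M(0)=\begin{pmatrix}0&0\\0&(b^2-ac)^2\end{pmatrix}
\]
has zero determinant and non-zero trace. So $(\tr M)^2/\det M$ has a pole at $r=0$ and is not constant. By Lemmas \ref{lemma_trace} and \ref{lemma_divisor} the map $\varphi^2$ is not regularizable, and so neither is $\varphi$.
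\end{proof}

\subsection{Invariant foliations and pencils}
We need one more lemma.

\begin{lemma}\label{lemma_field}
Every regular vector field on $X\setminus\tP$ is zero.
\end{lemma}

\begin{proof}
Let $\theta$ be such a field, and consider the birational map $(x,y,z)\colon X\dashrightarrow(\p^1)^3$. It is an isomorphism over $\A^3\setminus\bigcup\Gamma_i$. The functions $(1/x,y,z)$ are coordinates on a chart of the blow-up of $p_1$, so the map identifies a neighborhood of the generic point of $E_1$ with one of the generic point of $\{x=\infty\}$. The same holds for $E_2$ and $\{y=\infty\}$, and for $E_3$ and $\{z=\infty\}$. Thus $\theta$ is regular on $(\p^1)^3$ in codimension one, hence everywhere. It follows that
\[
\theta=P_1(x)\partial_x+P_2(y)\partial_y+P_3(z)\partial_z
\]
for some polynomials $P_i$. Since $\theta$ is regular at the generic point of the exceptional divisor $F_1$, it is tangent to $\Gamma_1$. So its flow acts on the image of $\Gamma_1$ in $(\p^1)^3$. This curve has geometric genus $3$, so the action is trivial, and $P_1(x),P_2(y),P_3(z)$ vanish on it. As $\Gamma_1$ lies in no plane, none of $x,y,z$ is constant on it. Therefore $P_1=P_2=P_3=0$.
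\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm_prim}}]
A foliation by curves is a saturated subsheaf of $T_X$ of rank one. It is reflexive, hence isomorphic to a line bundle $\OO_X(-D)$, and it is given by a section $\theta$ of $T_X(D)$ which vanishes on no divisor. Suppose that $\varphi$ preserves the foliation. Then $\varphi^*D=D$ in $\Pic(X)$, because $\varphi$ is a pseudo-automorphism. We check the other assumptions of Lemma \ref{lemma_class}.

The restriction of $\theta$ to $\tQ$ is non-zero. If it vanishes to order exactly $m\geqslant0$ along $\tB$, then it induces a non-zero section of $T_X(D)|_{\tB}\otimes\OO_{\tQ}(-m\tB)|_{\tB}$. By \eqref{eq_B} the second factor has degree $0$, and the filtration
\[
0\subset T_{\tB}\subset T_{\tQ}|_{\tB}\subset T_X|_{\tB}
\]
has as quotients line bundles of degrees $0$, $0$ and $-6$. One of the three twisted quotients has a non-zero section, so $D\cdot\tB\geqslant0$.

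Let $\rho_i\colon X\to\p^2$ be the projection from $p_i$. Suppose that $d\rho_i(\theta)=0$, so that the leaves are the lines through $p_i$. A general such line contains a general point of $Q$, which is fixed by $\varphi$. Then $\varphi$ maps this line to itself, and so it preserves two of the functions $x,y,z$. But by \eqref{eq_sigma} each of these functions is changed by exactly one of the three involutions, so $\varphi$ preserves none of them. Thus $d\rho_i(\theta)$ is a non-zero section of $(\rho_i^*T_{\p^2})(D)$. The bundle $\rho_i^*T_{\p^2}$ is trivial on the general fiber $\ell_i$, so $D\cdot\ell_i\geqslant0$.

By Lemma \ref{lemma_class} the class $D$ is a multiple of $\tP$. Then $\theta$ gives a non-zero regular vector field on $X\setminus\tP$, which contradicts Lemma \ref{lemma_field}.

Now let $D$ be the class of a $\varphi$-invariant pencil on $X$ without fixed components. Again $\varphi^*D=D$. A general member contains neither $\ell_i$ nor $\tQ$, and the irreducible curve $\tB$ is nef on $\tQ$ by \eqref{eq_B}. So $D\cdot\ell_i\geqslant0$ and $D\cdot\tB\geqslant0$, and Lemma \ref{lemma_class} gives $D=d(H-\sum E_i)$. A surface of degree $d$ with multiplicity $d$ at $p_1$, $p_2$ and $p_3$ has an affine equation independent of $x$, $y$ and $z$, so it is $d\Pi$. Thus $|D|$ contains no pencil, a contradiction.
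\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Let us check Condition \ref{cond} for general points. Property (1) is clear, since $p_i\in\Gamma_j$ means that $p_j\in T_{p_i}Q$. Three general points of $Q$ span a general plane, so (2) follows from Bertini's theorem.

The line $L$ through $p_1$ and $p_2$ is a general line of $\p^3$. So it is transversal to $Q$, and the planes containing it cut out a Lefschetz pencil on $Q$: all singular points of its members are ordinary nodes \cite[Section 2.1]{Voisin}. The curves $\Gamma_1$ and $\Gamma_2$ are ample on $Q$, so they have a common point $q$. Then $L\subset T_qQ$, and $q$ is an ordinary node of $Q\cap T_qQ$. We have $q\notin L$ by transversality, and $T_qQ\cap\Pi=L$ because $B$ is smooth. Hence $q\notin\Pi$, and (3) holds.

Now $\varphi$ has positive entropy by \eqref{eq_lambda} and is not regularizable by Theorem \ref{thm_reg}. Suppose that it preserves a fibration $\pi\colon\p^3\dashrightarrow S$. If $S$ is a surface, then the kernel of $d\pi$ defines an invariant foliation by curves. If $S$ is a curve, then it is rational and the fibers of $\pi$ form an invariant pencil. Both cases are excluded by Theorem \ref{thm_prim}. \qed

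\begin{remark}
The expectation that the theorem extends to more than three involutions is stated in the introduction of the arXiv version of \cite{Kuz23}. For non-regularizability this follows from the computation above. If $p\in Q\setminus T_qQ$, then $\sigma_p$ is an involution of a neighborhood of $q$ which fixes $Q$ pointwise. It changes $x,y,z$ by multiples of $f$, and it multiplies $f$ by a unit with value $-1$ at $q$. So it acts on $Z$ exactly as $\sigma_3$ does. For $k\geqslant3$ general points, $\sigma_{p_k}\circ\dots\circ\sigma_{p_1}$ therefore acts on $Z$ by $(r,w)\mapsto((-1)^kr,N(r)\cdot w)$. The proof of Theorem \ref{thm_reg} applies with $M(r)=N((-1)^kr)N(r)$ and shows that this composition is not regularizable.
\end{remark}

\begin{thebibliography}{BCK14}

\bibitem[BCK14]{BCK}
E.~Bedford, S.~Cantat, and K.~Kim.
\newblock Pseudo-automorphisms with no invariant foliation.
\newblock {\em J. Mod. Dyn.}, 8(2):221--250, 2014.

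\bibitem[BK14]{BK}
E.~Bedford and K.~Kim.
\newblock Dynamics of (pseudo) automorphisms of 3-space: periodicity versus positive entropy.
\newblock {\em Publ. Mat.}, 58(1):65--119, 2014.

\bibitem[Bla13]{Blanc}
J.~Blanc.
\newblock Dynamical degrees of (pseudo)-automorphisms fixing cubic hypersurfaces.
\newblock {\em Indiana Univ. Math. J.}, 62(4):1143--1164, 2013.

\bibitem[CD12]{CD}
D.~Cerveau and J.~D\'eserti.
\newblock Centralisateurs dans le groupe de {J}onqui\`eres.
\newblock {\em Michigan Math. J.}, 61(4):763--783, 2012.

\bibitem[DF01]{DF}
J.~Diller and C.~Favre.
\newblock Dynamics of bimeromorphic maps of surfaces.
\newblock {\em Amer. J. Math.}, 123(6):1135--1169, 2001.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge Tracts in Mathematics 134. Cambridge University Press, 1998.

\bibitem[Kuz23]{Kuz23}
A.~Kuznetsova.
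\newblock Regularizations of pseudo-automorphisms with positive algebraic entropy.
\newblock {\em J. Mod. Dyn.}, 19:237--268, 2023.
\newblock Preprint version: Regularizations of positive entropy pseudo-automorphisms, arXiv:2201.11689.

\bibitem[Kuz26]{Kuz26}
A.~Kuznetsova.
\newblock Regularization and algebraic stability of birational automorphisms.
\newblock arXiv:2610.02536, 2026.

\bibitem[Voi03]{Voisin}
C.~Voisin.
\newblock {\em Hodge theory and complex algebraic geometry II}.
\newblock Cambridge Studies in Advanced Mathematics 77. Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
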